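\documentclass[twocolumn,amssymb,nobibnotes,aps,pra]{revtex4-2}
\usepackage{amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Hint}{\mathcal{H}_{\mathrm{int}}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}
\title{Exact realization of the SYK model in a kagome optical lattice of optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei and Sedrakyan proposed, on numerical grounds, that spinless fermions in a kagome flat band with impurities realize the complex Sachdev-Ye-Kitaev (SYK) model. We construct a kagome lattice for which this statement is a theorem. Hopping, flux and nearest-neighbor repulsion are uniform and static, and only bounded on-site potentials vary. For any two-body Hamiltonian on $N$ modes, and hence for any SYK sample, we give potentials on $O(N^4)$ sites whose lowest band is exactly flat and whose projected interaction is exactly that Hamiltonian, up to a scale and a charging energy. No flat-band realization of bounded coordination number can use fewer than order $N^4$ sites. A second pattern, on $O(N^2)$ sites, reproduces the large-$N$ free energy, Green's function and out-of-time-ordered correlator to every order in the coupling. With $o(N^2)$ sites, any two-dimensional flat band splits into two halves that do not interact directly, which excludes the original proposal at large $N$. The effective energy scale is polynomially small in $N$, so the construction is a proof of principle.
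\end{abstract}
\maketitle

\section{Introduction}

The Sachdev-Ye-Kitaev (SYK) model~\cite{SY,Kitaev} is a solvable example of matter without quasiparticles. It is maximally chaotic at low temperature and shares its infrared dynamics with nearly extremal black holes~\cite{MS,Sachdev}. Its complex version on $N$ modes is
\begin{equation}\label{syk}
\mathcal{H}_{\bJ}=\sum_{i>j,\;k>l}J_{ij,kl}\,c_i^\dagger c_j^\dagger c_l c_k .
\end{equation}
Here $\bJ$ is a Hermitian $D\times D$ matrix, $D=N(N-1)/2$, drawn from the Gaussian unitary ensemble with $\overline{|J_{ij,kl}|^2}=J^2/2N^3$. We use the symbol $\mathcal{H}_{\bJ}$ for an arbitrary Hermitian $\bJ$ as well.

An experiment would be most valuable at finite $N$ and late times, where the large-$N$ solution does not apply. There one cannot test the apparatus against theory, so one needs to know that its Hamiltonian is really Eq.~\eqref{syk}.

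Many platforms have been suggested, including topological insulators~\cite{PF}, graphene flakes~\cite{Chen}, atom-molecule mixtures~\cite{Danshita}, optical cavities~\cite{Uhrich,Baumgartner} and driven Hubbard chains~\cite{Creffield}. Wei and Sedrakyan~\cite{WS} proposed a particularly simple one: spinless fermions in the flat band of a kagome optical lattice, with impurities and a nearest-neighbor interaction. They compared coupling histograms, entropies and level statistics with those of the SYK model for $N\approx15$. However, projecting a local interaction generally gives correlated couplings of low rank~\cite{KCA}. A recent phenomenological model of localized orbitals obtains Gaussian couplings, but only within clusters~\cite{TS}.

Rigorous results come from the theory of universal simulators~\cite{CMP}. The strongest that we know is due to Zhou and Aharonov~\cite{ZA}. They approximate an arbitrary local Hamiltonian, including the SYK model, by a two-dimensional spin lattice with polynomial overhead. Their construction uses phase estimation, auxiliary spins and bond-dependent couplings, and its size is bounded by a polynomial in $N$ and the inverse error.

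In this paper we show that a static kagome lattice with uniform couplings realizes Eq.~\eqref{syk} sample by sample (Theorem~\ref{main}). The projected Hamiltonian is exact, no auxiliary particles are needed, and the lattice size is independent of the accuracy. We also find a much smaller lattice with the same large-$N$ limit (Theorem~\ref{compact}), and lower bounds of matching order for both (Theorem~\ref{lower}). Relative to Ref.~\cite{WS}, we add a uniform flux, allow attractive impurities, and place the impurities by design. The central observation is that an attractive impurity, with two repulsive neighbors, lets a flat-band amplitude be copied. The zero modes can then be made to evaluate any linear circuit, and the repulsion acts only where two signals are added.

Several of our tools have precedents. Kagome flat bands are known to be kernels of sums of squares~\cite{Mielke,BM,XuPu}. Circuits were encoded in single-particle ground states in Ref.~\cite{CGW}, and hard problems in on-site fields in Ref.~\cite{SV}. Our layouts resemble minor embeddings~\cite{Choi}, and our cut argument resembles area bounds for chips~\cite{Thompson}. That sparse SYK models of large degree behave like the dense one is known~\cite{Xu,GG,Prakash}. We use this fact to choose a sparse model that fits in a small area.

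The paper proceeds as follows. Section~\ref{model} defines the lattice and its circuit elements. Section~\ref{results} derives the SYK Hamiltonian and states the bounds on lattice size. Section~\ref{experiment} discusses the experimental requirements. The remaining proofs are in the appendices.

\section{The model and the impurity pattern}\label{model}

The Hamiltonian is $\mathcal{H}=\mathcal{H}_0+\mathcal{H}_{\mathrm{imp}}+\Hint$ on a patch of $L$ kagome sites made of complete triangles. We regard the triangles $v$ as the vertices of a honeycomb lattice and the sites $r$ as its edges. The single-particle part $h$, which represents $\mathcal{H}_0+\mathcal{H}_{\mathrm{imp}}$, is defined by
\begin{equation}\label{h}
\langle\psi|h|\psi\rangle=t\sum_v\Big|\sum_{r\in v}\eta_{vr}\psi_r\Big|^2+\sum_r u_r|\psi_r|^2 ,
\end{equation}
with $t>0$, $|\eta_{vr}|=1$ and real impurity potentials $u_r$. The first term is nearest-neighbor hopping of modulus $t$ plus an on-site energy $2t$. At the boundary this energy is $t$, a difference that can be absorbed in $u_r$.

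Each triangle carries flux $\pi$. We choose the phases so that each hexagon carries the same flux $\theta$: the six factors $-\eta_{vr}/\eta_{vr'}$ around it multiply to $e^{i\theta}$. The case $\theta=0$ is the model of Ref.~\cite{WS} with hopping phase $\varphi=\pi$. Our construction uses $\theta=\pi/2$.

The interaction is the uniform repulsion
\begin{equation}\label{int}
\Hint=V\sum_{\langle rr'\rangle}a_r^\dagger a_{r'}^\dagger a_{r'}a_r ,\qquad V>0 .
\end{equation}

We will choose the $u_r$ so that Eq.~\eqref{h} remains a sum of nonnegative terms. A zero mode is then a wave function on which every term vanishes. For a given triangle, write $y_1,y_2,y_3$ for its three amplitudes $\eta_{vr}\psi_r$. We need five elements.

\emph{Wire.} A site with $u_r=t$ is \emph{blocked}, since every zero mode vanishes on it. A triangle with one blocked site imposes $y_2=-y_1$. A path of such triangles transmits an amplitude up to a fixed phase.

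\emph{Adder.} A triangle with no blocked site imposes $y_3=-y_1-y_2$.

\emph{Splitter.} Let $p,q>0$ and $s=1-p-q>0$. Add the potentials $ts/p$, $ts/q$ and $-ts$ to the three sites of a triangle. With $Y_1=y_1+py_3$ and $Y_2=y_2+qy_3$, expansion gives
\begin{multline}\label{split}
|y_1+y_2+y_3|^2+\frac sp|y_1|^2+\frac sq|y_2|^2-s|y_3|^2\\
=|Y_1+Y_2|^2+\frac sp|Y_1|^2+\frac sq|Y_2|^2 .
\end{multline}
The form stays nonnegative in spite of the attractive site. It imposes $y_1=-py_3$ and $y_2=-qy_3$, so one amplitude is copied to two sites. For $p=q=1/3$ the potentials are $t$, $t$ and $-t/3$.

\emph{Terminal.} A honeycomb hexagon has six outgoing edges, or legs. Block five of them. The ring amplitude then obeys $y=e^{i\theta}y+y_{\mathrm{leg}}$, up to the phase of the last term. Since $e^{i\theta}\neq1$, there is exactly one solution for each $y_{\mathrm{leg}}$. A wire can therefore begin or end at a terminal without any constraint on its amplitude.

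\emph{Multiplier.} Leave two opposite legs of a hexagon open. Put a splitter at the first, with $y_3$ on the leg, and an adder at the second. The two arms enclose the flux $\pi/2$. With the arms suitably named, the output is $p+iq$ times the input, up to a fixed phase. Used backwards, the same hexagon divides by this number.

Three forward hexagons with $p+iq=z_1$ and three backward ones with $p+iq=z_2$ have total gain $\omega(z_1/z_2)^3$, where $\omega$ is a fixed phase. To obtain any prescribed gain $z\neq0$, pick $z_0$ with $z_0^3=z/\omega$ and $|\arg z_0|\le\pi/3$, and set
\begin{equation}\label{gain}
z_1=\frac{|z_0|\,e^{i(\pi/4+\frac12\arg z_0)}}{2+2|z_0|},\quad
z_2=\frac{e^{i(\pi/4-\frac12\arg z_0)}}{2+2|z_0|}.
\end{equation}
Both numbers have $p,q>0$ and $p+q<1/\sqrt2$. If $z$ ranges over a compact subset of $\mathbb{C}\setminus\{0\}$, the potentials stay bounded. We call this chain of six hexagons a multiplier.

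With a multiplier on every wire, all unwanted phases can be removed, and splitters and adders become exact copy and sum gates. Two wires carrying $x$ and $x'$ can be crossed in the plane by the standard construction~\cite{McColl}: form $x+x'$ between them, then subtract $x$ on one side and $x'$ on the other. Thus any acyclic linear circuit can be drawn on the lattice, with all unused sites blocked. Its zero modes are in one-to-one correspondence with the values of its inputs.

\section{Exact SYK physics}\label{results}

Suppose that the zero modes are $\psi_r=\ell_r x$, where $x\in\mathbb{C}^N$ and each $\ell_r$ is a row vector. Suppose also that $\sum_r\ell_r^\dagger\ell_r=W\openone$. Then the coordinates $x_i$ label orthogonal modes $c_i$, and $a_r$ projects to $W^{-1/2}\sum_i\ell_{r,i}c_i$.

Let $P$ project on the states in which all atoms occupy zero modes. Equation~\eqref{int} projects to the form \eqref{syk} with coupling matrix
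\begin{equation}\label{proj}
\frac{V}{W^2}\sum_{\langle rr'\rangle}\Pi(\ell_r,\ell_{r'}),\qquad
\Pi(\ell,\ell')=(\ell\wedge\ell')^\dagger(\ell\wedge\ell'),
\end{equation}
where $(\ell\wedge\ell')_{ij}=\ell_i\ell'_j-\ell_j\ell'_i$ for $i>j$.

Every bond lies in exactly one triangle. Within a wire, splitter, terminal or multiplier all the $\ell_r$ are proportional, so these elements contribute nothing to Eq.~\eqref{proj}. This is the Pauli principle. An adder with inputs $\ell$ and $\ell'$ contributes $3\Pi(\ell,\ell')$ to the sum. We can therefore program the interaction by choosing what is added.

Below, $n$ is the number of atoms and $J_{\max}$ is the largest modulus of an entry of $\bJ$. The letter $C$ denotes positive constants that do not depend on $N$ or $\bJ$.

\begin{theorem}\label{main}
Let $\theta=\pi/2$ and $N\ge2$. For every Hermitian $\bJ\neq0$ there are a patch of $L\le CN^4$ sites and potentials $|u_r|\le Ct$ with the following properties. The operator $h$ is nonnegative, has exactly $N$ zero modes, and has a gap $\Delta\ge t/(CN^6)$ above them. In an orthonormal basis of zero modes,
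\begin{equation}\label{exact}
P\Hint P=g\,\mathcal{H}_{\bJ}+g'\,\frac{n(n-1)}2 ,
\end{equation}
where $g\ge V/(CN^6J_{\max})$ and $g'$ is a number.
\end{theorem}

The last term is constant at fixed $n$. If $\bJ$ is drawn from the SYK ensemble, the projected lattice model is therefore the SYK model in known units of energy, at every $N$ and every filling.

We derive Theorem~\ref{main} from a more general statement. A \emph{layout} is a rectangular array of cells $\sigma$, each labeled by a nonempty set $S_\sigma$ of at most four modes, such that
\begin{enumerate}
\item[(L1)] the cells containing any given mode are connected through shared sides;
\item[(L2)] every pair of modes is contained in some $S_\sigma$.
\end{enumerate}
Let $m_i$ be the number of cells containing $i$, and $m_{ij}$ the number containing both $i$ and $j$. Put $m=\max m_i$ and $m'=\max m_{ij}$. The \emph{imbalance} $\rho$ is the largest of the ratios $m/m_i$ and $m'/m_{ij}$. A matrix $\bJ$ \emph{fits} the layout if $J_{ij,kl}\neq0$ implies that some $S_\sigma$ contains $i,j,k,l$.

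\begin{proposition}\label{layout}
Let $\bJ\ne0$ fit a layout of $A$ cells. Then there are potentials on $L\le CA$ sites for which $h\ge0$ has exactly $N$ zero modes and Eq.~\eqref{exact} holds. Moreover,
\[
|u_r|\le C_\rho t,\qquad \Delta\ge\frac{t}{C_\rho m^2},\qquad g\ge\frac{V}{C_\rho m^2J_{\max}},
\]
where $C_\rho$ depends only on $\rho$.
\end{proposition}

Each cell will be a block of honeycomb vertices of fixed size. The sites on the edges cut by its boundary are shared with the neighboring cell, and four of them on each side are designated as \emph{slots}. Let $h_\sigma$ be the part of Eq.~\eqref{h} that belongs to the cell, with half the potential of each blocked boundary site. The following lemma is proved in Appendix~\ref{appcell}.

\begin{lemma}\label{cell}
There are a cell size and a number $\kappa_0>0$, and for each $\rho\ge1$ a number $w_0>0$, for which the following holds. Take $d\le4$ modes, and assign a mode to each of some set of slots. Take numbers $\kappa_{ij}\in[\kappa_0,\rho\kappa_0]$ and $w_i\in[w_0,\rho w_0]$, and a Hermitian matrix $X$ on pairs of modes with entries of modulus at most one. Then the potentials in the cell can be chosen so that:
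\begin{enumerate}
\item[(a)] $h_\sigma\ge0$, and its kernel is $\{\psi_r=\ell_rx:\ x\in\mathbb{C}^d\}$. Here $\psi_r=x_i$ on each slot assigned to $i$, and $\psi_r=0$ on the other boundary sites.
\item[(b)] $\sum_r\ell_r^\dagger\ell_r=\mathrm{diag}(w_i)$, where boundary sites count with weight $1/2$.
\item[(c)] $\sum_{\langle rr'\rangle}\Pi(\ell_r,\ell_{r'})=X+\mathrm{diag}(\kappa_{ij})$.
\item[(d)] $|u_r|\le C_\rho t$, and all nonzero eigenvalues of $h_\sigma$ are at least $t/C_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{layout}]
Whenever two adjacent cells share a mode, assign one slot on their common side to that mode. Allocate each nonzero entry of $\bJ/J_{\max}$, together with its Hermitian conjugate, to one cell that contains its indices. This defines matrices $X_\sigma$. Apply the lemma in every cell with
\[
w_i=w_0\,m/m_i,\qquad \kappa_{ij}=\kappa_0\,m'/m_{ij},
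\]
which is possible by (L2).

Then $h=\sum_\sigma h_\sigma\ge0$. A zero mode is a choice of vectors $x_\sigma\in\mathbb{C}^{S_\sigma}$ that agree on the shared slots. By (L1), this amounts to a single vector $x\in\mathbb{C}^N$.

Summing (b) over cells gives $\sum_r\ell_r^\dagger\ell_r=w_0m\openone$. Summing (c) gives $\bJ/J_{\max}+\kappa_0m'\openone$. The unit matrix on pairs represents the operator $n(n-1)/2$. Hence Eq.~\eqref{proj} yields Eq.~\eqref{exact} with
\[
g=\frac{V}{w_0^2m^2J_{\max}},\qquad g'=\frac{V\kappa_0m'}{w_0^2m^2}.
\]
The gap is bounded in Appendix~\ref{appgap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Use the matrix $\bJ$ itself as the floor plan. Take a $D\times D$ array whose rows and columns are labeled by pairs of modes. The cell in row $ij$ and column $kl$ has $S_\sigma=\{i,j,k,l\}$. The cells containing a given mode form a union of full rows and full columns, with at least one of each, so (L1) holds. Condition (L2) is immediate, and every $\bJ$ fits. Permutation symmetry gives $\rho=1$. Finally, $A=D^2$ and $m\le2(N-1)D\le N^3$.
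\end{proof}

The projection onto the flat band is controlled. Put $U=2Vn$, with $n\le N$, and suppose $U\le\Delta/2$. Appendix~\ref{appgap} shows that the lowest $\binom Nn$ levels $E_a$ of the full Hamiltonian, and the levels $E_a^{P}$ of Eq.~\eqref{exact}, obey
\begin{equation}\label{levels}
0\le E_a^{P}-E_a\le 2U^2/\Delta .
\end{equation}
All other levels lie at or above $\Delta/2$. The time evolution satisfies
\begin{equation}\label{dyn}
\big\|\big(e^{-i\mathcal{H}\tau}-e^{-iP\Hint P\tau}\big)P\big\|\le\frac{2U}{\Delta}\,(1+U|\tau|)^2 .
\end{equation}
Since $g\propto V$, both errors vanish linearly in $V/t$ when energies and times are measured in SYK units. The accuracy is thus improved by weakening the interaction, on the same lattice.

Far fewer sites suffice if one asks only for the large-$N$ physics. Label the modes by $\mathbb{Z}_N$. For $\Omega\subset\mathbb{Z}_N^4$, define
\begin{equation}\label{HOmega}
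\mathcal{H}_\Omega=\sum_{\alpha\in\Omega}\big(\xi_\alpha\,c_{\alpha_1}^\dagger c_{\alpha_2}^\dagger c_{\alpha_3}c_{\alpha_4}+\mathrm{h.c.}\big),
\end{equation}
where the $\xi_\alpha$ are independent circular complex Gaussians. For $\Omega=\mathbb{Z}_N^4$ and variance $J^2/16N^3$, each $J_{ij,kl}$ is a signed sum of eight terms, and Eq.~\eqref{HOmega} is precisely the SYK model. We compare it with two smaller sets. For odd $N$, let
\begin{equation}\label{Omega0}
\Omega_0=\{(x,y,x+y,x-y):\ x,y\in\mathbb{Z}_N\},
\end{equation}
with variance $J^2/16N$. For $1\le K\le N^3$, let $\Omega_K$ contain each quadruple independently with probability $K/N^3$, with variance $J^2/16K$.

At fixed inverse temperature $\beta$ and chemical potential, consider $N^{-1}\ln Z$ and the correlators
\begin{align*}
\mathcal{G}&=\frac1N\sum_i f_i\,\langle \mathcal{O}_i\rangle,\\
\mathcal{F}&=\frac1N\sum_{i,j}f_if'_j\,\big[\langle \mathcal{O}_i\mathcal{O}'_j\rangle-\langle \mathcal{O}_i\rangle\langle \mathcal{O}'_j\rangle\big].
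\end{align*}
Here $\mathcal{O}_i=c_i(\tau_1)c_i^\dagger(\tau_2)$ and $\mathcal{O}'_j=c_j(\tau_3)c_j^\dagger(\tau_4)$, and the weights obey $|f_i|,|f'_j|\le1$. Operators are ordered along any fixed thermal contour, which may have real-time folds. Thus $\mathcal{F}$ includes the $1/N$ term of the out-of-time-ordered correlator, from which the Lyapunov exponent is obtained. The weights resolve it between any two macroscopic sets of modes.

\begin{theorem}\label{compact}
(a) Every sample of $\mathcal{H}_{\Omega_0}$ is realized as in Eq.~\eqref{exact} on $L\le CN^2$ sites, with $|u_r|\le Ct$ and $\Delta\ge t/(CN^2)$. At each order in $J$, the disorder averages of $N^{-1}\ln Z$, $\mathcal{G}$ and $\mathcal{F}$ differ from those of the SYK model by $O(1/N)$.

(b) Every sample of $\mathcal{H}_{\Omega_K}$ is realized as in Eq.~\eqref{exact}, on a lattice of expected size at most $CKN^2$. For all $N$, $n$ and $\beta$, its partition function at fixed $n$ obeys
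\begin{equation}\label{lind}
\frac1N\Big|\,\overline{\ln Z_n}-\overline{\ln Z_n^{\mathrm{SYK}}}\,\Big|\le\frac{(\beta J)^4}{3K}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{applarge}. Part (a) holds order by order, which is the sense in which melonic dominance is usually established. It gives the SYK Schwinger-Dyson equation and ladder kernel, but makes no claim about times that grow with $N$. Part (b) is nonperturbative. It gives the SYK free energy at every temperature once $L/N^2\to\infty$, however slowly. Its layout can have an imbalance that grows with $N$, so we claim no uniform bound on its potentials.

We now show that the exponents $4$ and $2$ cannot be lowered. By a \emph{flat-band realization} we mean a graph of $L$ sites with arbitrary potentials, and with arbitrary complex hoppings and density interactions on its bonds. The interaction is projected on an $N$-fold degenerate single-particle level, in any orthonormal basis.

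\begin{theorem}\label{lower}
(a) Consider all flat-band realizations of coordination number at most $\nu$. Allow an arbitrary matrix $A\otimes\openone+\openone\otimes A$, with $A$ Hermitian, to be added to the couplings. (At fixed $n$ this covers all one-body terms and constants.) If
\[
(1+3\nu/2)L+3N^2<D^2,
\]
then almost surely none of them equals a given SYK sample. If $L\le N^4/(C_\nu\ln N)$ and $N$ is large, then with probability at least $1-e^{-D^2/16}$ none of them even matches the signs of three quarters of the $D^2$ real couplings.

(b) Suppose that the sites form columns of at most $b$ sites, and that bonds join only equal or adjacent columns. Then the level contains orthogonal subspaces $E$ and $F$, each of dimension at least $(N-3b)/2$, such that no bond touches the supports of both.

(c) In the model \eqref{h}--\eqref{int} with any $\theta$ and all $u_r\ge0$, the coupling matrix of the $N$ zero modes has rank at most $2N$.
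\end{theorem}

The proof is in Appendix~\ref{applower}. Part (a) shows that Theorem~\ref{main} is optimal among flat-band realizations up to a constant factor. Even a crude approximation of the couplings saves at most a logarithm.

For part (b), cut a two-dimensional patch parallel to its shorter side, so that $b=O(\sqrt L)$. If $L=o(N^2)$, all but $o(N)$ modes fall into two halves. An atom in one half never scatters from an atom in the other, and the halves communicate only through the remaining $o(N)$ modes. Neither the SYK model nor $\mathcal{H}_{\Omega_0}$ has such a splitting (Appendix~\ref{applower}). Order $N^2$ sites are therefore necessary and sufficient for all-to-all SYK behavior in the plane.

In Ref.~\cite{WS}, a tenth of the sites carry impurities. Each removes at most one flat-band state, so $N\propto L$. Part (b) then shows, for all three hopping phases considered there, that the system is not a single SYK dot at large $N$. Part (c) shows that at $\varphi=\pi$ no arrangement of repulsive impurities gives independent couplings once $N\ge6$. This does not contradict the histograms and level statistics reported there, which do not measure the rank of $\bJ$.

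\section{Experimental aspects}\label{experiment}

We list what the scheme requires and where it is limited.
i)~Kagome lattices~\cite{Jo}, synthetic fluxes~\cite{Struck,Aidelsburger} and site-resolved optical potentials~\cite{Zupancic} have been demonstrated separately. The flux pattern is the same for every sample and every $N$, so a new sample requires only new potentials. These potentials are strongly correlated, and we make no claim for independently placed impurities.
ii)~The flat band is the lowest band, so there is no Fermi sea to subtract.
iii)~On a slot assigned to mode $i$, the operator $a_r$ projects to a multiple of $c_i$. A single-site probe therefore addresses a single SYK mode. The charging term in Eq.~\eqref{exact} contributes only a known phase to its correlators at fixed $n$.
iv)~Errors of at most $\delta u$ in the potentials shift each many-body level by at most $n\,\delta u$. Polynomial accuracy is thus sufficient.
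v)~The main limitation is the energy scale. For typical samples and up to logarithms, $gJ\sim VN^{-9/2}$ in Theorem~\ref{main} and $gJ\sim VN^{-3/2}$ in Theorem~\ref{compact}(a). Equation~\eqref{levels} guarantees errors small compared with $gJ_{\max}$ when $V/t\ll N^{-14}$ and $V/t\ll N^{-6}$, respectively. We have optimized neither these sufficient conditions nor the size of a cell, and they are far from present experiments.

The construction is not restricted to random couplings. Theorem~\ref{main} applies to every matrix $\bJ$, so the kagome lattice with on-site control simulates any number-conserving two-body fermion Hamiltonian at fixed $n\ge2$. How large the effective energy scale can be made at the optimal lattice size remains open.

\appendix

\section{Construction of a cell}\label{appcell}

We prove Lemma~\ref{cell} in five steps.

\emph{A positive spanning family.} The matrices $\Pi(\ell,\ell')$ with orthonormal $\ell,\ell'$ span the Hermitian matrices on pairs. Indeed, let a Hermitian $Y$ be orthogonal to all of them. Then $(\ell\wedge\ell')Y(\ell\wedge\ell')^\dagger=0$ for all complex $\ell$ and $\ell'$. Polarizing first in $\ell$ and then in $\ell'$ gives $Y=0$. Likewise, the matrices $\ell^\dagger\ell$ span the Hermitian $d\times d$ matrices.

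Fix a finite family $\mathcal{B}$ of orthonormal bases, including the standard one, that is large enough for both statements. Here $\ell$ and $\ell'$ are always taken from the same basis. Each basis satisfies
\[
\sum_\ell\ell^\dagger\ell=\openone,\qquad \sum_{\{\ell,\ell'\}}\Pi(\ell,\ell')=\openone .
\]
Adding $\kappa\openone$ to a matrix therefore adds $\kappa/|\mathcal{B}|$ to every coefficient of its expansion. This proves the following fact, in either space.

$(*)$ Given a bounded set of Hermitian matrices $Y$ and a number $\lambda_0$, there is a $\kappa$ such that each $\kappa\openone+Y$ has an expansion in the family with all coefficients bounded and at least $\lambda_0$.

\emph{The circuit.} Start with $d$ terminals that emit $x_1,\dots,x_d$. Using copies, sums and fixed nonzero gains, produce the following signals:
\begin{itemize}
\item $x_i$ for each slot assigned to $i$;
\item $\ell x$ and $\ell'x$ for each pair in each basis, which feed a \emph{probe};
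\item $\ell x$ for each vector in each basis, which feeds a \emph{ballast}.
\end{itemize}
A probe multiplies $\ell x$ by an adjustable gain $z$, adds $\ell'x$, and sends the sum to a terminal. A ballast multiplies $\ell x$ by an adjustable gain $z\ge1$ and sends it to a terminal.

Draw this circuit with all wires running downward, and replace each crossing by the construction of Sec.~\ref{model}. Order the outgoing wires as their slots are ordered around the cell, so that they reach the slots without further crossings. The result is an acyclic planar graph of degree at most three.

On a sufficiently fine honeycomb lattice, its nodes can be placed at separated vertices or hexagons. Its wires can be replaced by disjoint lattice paths, each with a multiplier. There are finitely many choices of $d$ and of slot assignments, so one cell size serves for all. Block every unused site. Set the multipliers so that the amplitudes at the nodes and slots are exactly the prescribed ones. Each element determines its outputs and internal amplitudes uniquely from its inputs, and it places no constraint on those inputs. This proves (a).

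\emph{The interaction.} The adders outside the probes contribute a fixed matrix $T_0$ to the sum in (c). It does not depend on the adjustable gains, since these affect nothing outside their own probe or ballast. A probe contributes $3|z|^2\Pi(\ell,\ell')$, and a ballast contributes nothing.

Apply $(*)$ with $Y=X-T_0$ and $\lambda_0=1$, and call the resulting constant $\kappa_0$. Then add $\kappa_{ij}-\kappa_0\ge0$ to the coefficient of the standard pair $ij$. Choosing each $3|z|^2$ equal to the corresponding coefficient proves (c). The probe gains lie in a compact subset of $(0,\infty)$ that depends only on $\rho$.

\emph{The norm.} Now fix the probe gains. The sum in (b) equals
\[
G_0+\sum_\ell \phi_\ell(z_\ell)\,\ell^\dagger\ell .
\]
Here $G_0$ comes from the sites outside the ballasts and is bounded in terms of $\rho$. The function $\phi_\ell(z)$ is the total weight of a ballast for unit input.

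By Eq.~\eqref{gain}, $\phi_\ell$ is continuous on $[1,\infty)$, and $\phi_\ell(1)$ is at most an absolute constant $\lambda_0$. Also $\phi_\ell(z)\ge z^2$, because of the site that follows the multiplier. Hence $\phi_\ell$ attains any value $\lambda\ge\lambda_0$ at some $z\in[1,\sqrt\lambda]$.

Apply $(*)$ with $Y=-G_0$, and call the resulting constant $w_0$. Add $w_i-w_0\ge0$ to the coefficient of the $i$th standard vector, and tune the ballasts to these coefficients. This proves (b) and leaves (c) unchanged.

\emph{Uniformity.} All gains lie in a compact subset of $\mathbb{C}\setminus\{0\}$ determined by $\rho$. Hence $p$, $q$ and $s$ are bounded away from zero in every splitter, and the potentials are bounded. The splitter parameters and the phases $\eta_{vr}$ range over a compact set. On this set $h_\sigma$ is continuous, and its kernel always has dimension $d$. Its $(d+1)$th eigenvalue is thus continuous and positive, and so it is bounded below. This proves (d).\qed

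\section{The gap and the corrections at finite $V$}\label{appgap}

Let $\psi$ be any wave function. In each cell, write it as the local zero mode with coordinates $x_\sigma$ plus an orthogonal remainder $\epsilon_\sigma$. By Lemma~\ref{cell}(d),
\[
R:=\sum_\sigma\|\epsilon_\sigma\|^2\le C_\rho\langle\psi|h|\psi\rangle/t .
\]
If $\sigma$ and $\sigma'$ share a slot $r$ assigned to mode $i$, then $x_{\sigma,i}-x_{\sigma',i}=\epsilon_{\sigma'}(r)-\epsilon_\sigma(r)$. The squares of these differences sum to at most $2R$.

For each $i$, let $x_i$ be the value of $x_{\sigma,i}$ in one reference cell. By (L1), each of the at most $m$ cells containing $i$ is reached from it in fewer than $m$ steps. The Cauchy-Schwarz inequality gives
\[
\sum_\sigma\sum_{i\in S_\sigma}|x_{\sigma,i}-x_i|^2\le2m^2R .
\]
By Lemma~\ref{cell}(b), the squared distance from $\psi$ to the global zero mode $x$ is then at most $C_\rho m^2R$. Hence $\Delta\ge t/(C_\rho m^2)$.

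Next, fix $n$ and put $Q=1-P$. Each site has at most four neighbors, so $0\le\Hint\le U$. The free Hamiltonian vanishes on the range of $P$ and is at least $\Delta Q$. The min-max principle gives $E_a\le E_a^P$.

For the other direction, bound the cross terms of $\Hint$ by
\[
2U\|P\Psi\|\,\|Q\Psi\|\le\frac{2U^2}{\Delta}\|P\Psi\|^2+\frac\Delta2\|Q\Psi\|^2 .
\]
This yields
\[
\mathcal{H}\ge P\big(\Hint-2U^2/\Delta\big)P+\tfrac12\Delta Q .
\]
For $U\le\Delta/2$, the lowest $\binom Nn$ eigenvalues of the right side belong to its first block. This proves Eq.~\eqref{levels} and the bound on the higher levels.

Finally, evolve a normalized state in the range of $P$ to a time $\tau\ge0$. With $M=Q\mathcal{H}Q\ge\Delta Q$,
\[
Q\Psi(\tau)=-i\int_0^\tau e^{-iM(\tau-\tau')}\,Q\Hint P\,\Psi(\tau')\,d\tau' .
\]
We have $i\partial_\tau P\Psi=P\Hint\Psi$, whose norm is at most $U$. One integration by parts therefore gives $\|Q\Psi(\tau)\|\le(U/\Delta)(2+U\tau)$. By Duhamel's formula, $P\Psi(\tau)$ differs from the projected evolution by at most $U\tau$ times this bound. The sum of the two errors gives Eq.~\eqref{dyn}.\qed

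\section{Large-$N$ limit of the compact lattices}\label{applarge}

\emph{Layout for $\Omega_0$.} Take cells $(x',y')$ with $0\le x'<2N$ and $0\le y'\le2N$. Label them, modulo $N$, by
\[
\Big\lfloor\frac{x'}2\Big\rfloor,\quad\Big\lfloor\frac{y'}2\Big\rfloor,\quad\Big\lfloor\frac{x'+y'}2\Big\rfloor,\quad\Big\lfloor\frac{x'-y'}2\Big\rfloor .
\]
The cell $(2x,2y)$ carries the quadruple in Eq.~\eqref{Omega0}, so every sample fits.

Mode $i\in\{0,\dots,N-1\}$ occupies full columns, full rows and four diagonal staircases. Each staircase is connected and contains $(2i,0)$ or $(2i,2N)$. These cells lie in the column $x'=2i$, so (L1) holds. Rows cross columns, which gives (L2).

Fixing one of the four labels leaves $\Theta(N)$ cells, and fixing two leaves $O(1)$ cells. Hence $m=O(N)$ and $\rho=O(1)$, and Proposition~\ref{layout} applies.

\emph{Perturbation series.} The sets $\Omega_0$ and $\mathbb{Z}_N^4$ share two properties. First, the coupling variance is $J^2N/16|\Omega|$. Second, any two entries of a uniformly chosen $\alpha\in\Omega$ are uniform and independent. For $\Omega_0$ this holds because any two of the forms $x$, $y$, $x+y$, $x-y$ have determinant $\pm1$ or $\pm2$, and $N$ is odd. We use nothing else about $\Omega$.

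Expand about decoupled modes. By the linked-cluster theorem, each coefficient is a contour integral of joint cumulants of the external bilinears and the interaction terms. Such a cumulant vanishes if its arguments split into two groups with no common mode. The Gaussian average pairs the interaction terms, so odd orders vanish. The term of order $2k$ in $\overline{\mathcal{G}}$ is
\begin{equation}\label{order}
(J^2N/16)^k\;\mathbb{E}\big[f_i\,\Gamma(i;\alpha^1,\dots,\alpha^k)\big].
\end{equation}
Here $i$ is uniform in $\mathbb{Z}_N$, and the $\alpha^a$ are uniform in $\Omega$, all independently. The function $\Gamma$ depends only on the pattern of coincidences among the $4k+1$ labels, and not on $N$ or $\Omega$. It vanishes unless this pattern connects $i$ and all the quadruples.

Every connected pattern contains a spanning tree. That is, the quadruples can be ordered so that a specified entry of each equals either $i$ or a specified entry of an earlier one. This event has probability exactly $N^{-k}$.

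Conditioned on it, the remaining $3k+1$ labels are uniform and pairwise independent. To see this, add the quadruples one at a time. The attachment label is uniform, so the new quadruple is uniform in $\Omega$, and its entries are pairwise independent. Each of its three new entries is also uniform given the attachment label, and hence given all earlier labels.

Any further coincidence therefore has conditional probability $O(1/N)$. Thus a connected pattern with $3k+1$ distinct labels has probability $N^{-k}[1+O(1/N)]$, and every other connected pattern has probability $O(N^{-k-1})$. There are finitely many patterns at each order. So Eq.~\eqref{order} is the same for both sets up to $O(1/N)$.

For $\mathcal{F}$, connectedness forces $j$ to be one of the labels already present, so the sum over $j$ has at most $4k+1$ terms. The mean of $f_if'_j$ on each tree event is fixed by pairwise independence, and the same estimate applies. For $N^{-1}\ln Z$, root the tree at $\alpha^1$. Its probability is then $N^{1-k}$, and the extra factor $N$ cancels the prefactor $N^{-1}$. This proves Theorem~\ref{compact}(a).

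\emph{Layout for $\Omega_K$.} Take one row and one column for each mode. For each $\alpha\in\Omega_K$, add four adjacent columns labeled by the entries of $\alpha$. Each cell carries the labels of its row and its column. Add one more row on top, whose cells carry the label of their column, except that the four cells belonging to $\alpha$ carry all entries of $\alpha$.

Conditions (L1) and (L2) hold, and the sample fits. There are $(N+1)(N+4|\Omega_K|)$ cells, and $|\Omega_K|$ has mean $KN$.

\emph{Free energy.} We use Lindeberg's replacement method~\cite{Chatterjee,CDBBT}. Let $Z(\lambda)=\mathrm{Tr}_n\,e^{-\beta(H+\lambda Y)}$ for Hermitian $H$ and $Y$. Duhamel's formula and H\"older's inequality give $|Z^{(k)}|\le(\beta\|Y\|)^kZ$. The fourth derivative of $\ln Z$ is a polynomial in the ratios $Z^{(k)}/Z$ with coefficients $1,-4,-3,12,-6$. Its modulus is therefore at most $26\beta^4\|Y\|^4$.

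Replace the $N^4$ terms of the SYK model by their diluted versions one at a time. The two versions of a coupling have the same moments through third order. Each term obeys $\|Y\|\le2|\xi_\alpha|$, so in both ensembles $\mathbb{E}\|Y\|^4\le J^4/(8KN^3)$. By Taylor's theorem, the total change of $\overline{\ln Z_n}$ is at most
\[
N^4\cdot2\cdot\frac{26\beta^4}{24}\cdot\frac{J^4}{8KN^3}<\frac{(\beta J)^4N}{3K}.
\]
This proves Eq.~\eqref{lind}.\qed

\section{Bounds on the lattice size}\label{applower}

\emph{Part (a).} Fix the graph, and shift the degenerate level to zero energy. Write $\det(\lambda-h)=\lambda^N\chi(\lambda)$. Then $\chi(h)$ is a nonzero multiple of the projector on the level. Its entries are polynomials of degree at most $L-N$ in the entries of $h$.

Any basis of the level is obtained by selecting $N$ columns of $\chi(h)$ and multiplying by a complex $N\times N$ matrix $B$. By Eq.~\eqref{proj}, with bond-dependent $V$, the $D^2$ real couplings are then polynomials of degree at most $4L+1$. Their variables are the potentials, the hoppings, the interactions, $B$ and $A$. The number of real variables is at most
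\[
d=(1+3\nu/2)L+3N^2 .
\]
If $d<D^2$, the image of this polynomial map has measure zero. There are finitely many graphs and selections of columns, so the first claim follows.

For the second claim we use Warren's theorem in the form of Ref.~\cite{Warren}. It states that $M$ real polynomials of degree at most $k$ in $d$ variables, with $M\ge d\ge2$, have at most $(50kM/d)^d$ sign patterns. There are at most $(L+1)^{\nu L}$ graphs and $L^N$ selections of columns. For $L\le N^4/(C_\nu\ln N)$, the total number of patterns is thus at most
\[
\exp\big[O\big((L+N^2)\ln N\big)\big]\le e^{D^2/16},
\]
provided that $C_\nu$ and $N$ are large.

The signs of the SYK couplings are independent and unbiased. By Hoeffding's inequality, a fixed pattern matches three quarters of them with probability at most $e^{-D^2/8}$. A union bound completes the proof.

\emph{Part (b).} We may assume $N>3b$. Let $E_a$ be the space of modes of the level supported in columns up to $a-1$. Let $F_a$ be the space of those supported in columns from $a+2$ on.

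The modes that vanish on columns $a$ and $a+1$ form a subspace of dimension at least $N-2b$. Each is a sum $\psi_{\mathrm{left}}+\psi_{\mathrm{right}}$. With the level at zero energy, $h\psi_{\mathrm{left}}$ and $h\psi_{\mathrm{right}}$ have disjoint supports and sum to zero, so both vanish. Hence $\dim E_a+\dim F_a\ge N-2b$.

As $a$ increases, $\dim E_a$ grows from $0$ to $N$ in steps of at most $b$. Take the first $a$ with $\dim E_a\ge(N-3b)/2$. Then $\dim E_a<(N-b)/2$, and so $\dim F_a>(N-3b)/2$. No bond touches both supports.

\emph{Absence of a splitting.} The subspaces in part (b) make the projected coupling matrix vanish on $E\wedge F$. For $b=o(N)$, this gives an eigenvalue of multiplicity at least $[1/2-o(1)]D$, whatever constant is added. An SYK matrix has simple eigenvalues almost surely.

For $\Omega_0$, consider the graph on pairs of modes that joins $\{x,y\}$ to $\{x+y,x-y\}$. After discarding $O(N)$ degenerate or repeated edges, it is simple, has degree at most four, and has $2D-O(N)$ edges. By Vizing's theorem its edges can be colored with five colors, so it has a matching of $2D/5-O(N)$ edges.

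Give these edges couplings of distinct nonzero moduli, and set the others to zero. The resulting matrix has at least $4D/5-O(N)$ distinct eigenvalues. The number of distinct eigenvalues is the rank of the matrix $(\mathrm{Tr}\,\bJ^{a+a'})_{0\le a,a'<D}$, whose entries are polynomials in the couplings. It therefore takes its maximal value almost surely. So every multiplicity is at most $D/5+O(N)$, which excludes the splitting.

\emph{Part (c).} If all $u_r\ge0$, the zero modes are the wave functions that vanish where $u_r>0$ and satisfy $y_1+y_2+y_3=0$ in every triangle. Call a site active if some zero mode is nonzero on it. No triangle has exactly one active site. Let $v_2$ and $v_3$ be the numbers of triangles with two and three active sites.

A site lies in at most two triangles, so there are at least $(2v_2+3v_3)/2$ active sites. Their amplitudes obey $v_2+v_3$ linear conditions, whence $N\ge v_3/2$. Only the $v_3$ triangles contribute to Eq.~\eqref{proj}, and each contributes a matrix of rank at most one. The rank is therefore at most $v_3\le2N$.\qed

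\begin{thebibliography}{99}
\bibitem{SY} S. Sachdev and J. Ye, Phys. Rev. Lett. \textbf{70}, 3339 (1993).
\bibitem{Kitaev} A. Kitaev, \emph{A simple model of quantum holography}, KITP talks (2015).
\bibitem{MS} J. Maldacena and D. Stanford, Phys. Rev. D \textbf{94}, 106002 (2016).
\bibitem{Sachdev} S. Sachdev, Phys. Rev. X \textbf{5}, 041025 (2015).
\bibitem{PF} D. I. Pikulin and M. Franz, Phys. Rev. X \textbf{7}, 031006 (2017).
\bibitem{Chen} A. Chen, R. Ilan, F. de Juan, D. I. Pikulin, and M. Franz, Phys. Rev. Lett. \textbf{121}, 036403 (2018).
\bibitem{Danshita} I. Danshita, M. Hanada, and M. Tezuka, Prog. Theor. Exp. Phys. \textbf{2017}, 083I01 (2017).
\bibitem{Uhrich} P. Uhrich \emph{et al.}, arXiv:2303.11343.
\bibitem{Baumgartner} R. Baumgartner \emph{et al.}, arXiv:2411.17802.
\bibitem{Creffield} C. Creffield, F. Sols, M. Schir\`o, and N. Goldman, arXiv:2512.02755.
\bibitem{WS} C. Wei and T. A. Sedrakyan, Phys. Rev. A \textbf{103}, 013323 (2021), arXiv:2005.07640.
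\bibitem{KCA} J. Kim, X. Cao, and E. Altman, Phys. Rev. B \textbf{101}, 125112 (2020).
\bibitem{TS} H. Topchyan and T. A. Sedrakyan, arXiv:2604.08662.
\bibitem{CMP} T. S. Cubitt, A. Montanaro, and S. Piddock, Proc. Natl. Acad. Sci. USA \textbf{115}, 9497 (2018).
\bibitem{ZA} L. Zhou and D. Aharonov, arXiv:2102.02991.
\bibitem{Mielke} A. Mielke, J. Phys. A \textbf{24}, L73 (1991).
\bibitem{BM} T. Bilitewski and R. Moessner, arXiv:1809.10726.
\bibitem{XuPu} Y. Xu and H. Pu, arXiv:2002.06767.
\bibitem{CGW} A. M. Childs, D. Gosset, and Z. Webb, arXiv:1311.3297.
\bibitem{SV} N. Schuch and F. Verstraete, Nat. Phys. \textbf{5}, 732 (2009).
\bibitem{Choi} V. Choi, Quantum Inf. Process. \textbf{10}, 343 (2011).
\bibitem{Thompson} C. D. Thompson, in \emph{Proc. 11th ACM Symposium on Theory of Computing} (1979), p.~81.
\bibitem{Xu} S. Xu, L. Susskind, Y. Su, and B. Swingle, arXiv:2008.02303.
\bibitem{GG} A. M. Garc\'ia-Garc\'ia, Y. Jia, D. Rosa, and J. J. M. Verbaarschot, arXiv:2007.13837.
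\bibitem{Prakash} S. Prakash, arXiv:2609.19255.
\bibitem{McColl} W. F. McColl, IEEE Trans. Comput. \textbf{C-30}, 223 (1981).
\bibitem{Jo} G.-B. Jo \emph{et al.}, Phys. Rev. Lett. \textbf{108}, 045305 (2012).
\bibitem{Struck} J. Struck \emph{et al.}, Phys. Rev. Lett. \textbf{108}, 225304 (2012).
\bibitem{Aidelsburger} M. Aidelsburger \emph{et al.}, Phys. Rev. Lett. \textbf{107}, 255301 (2011).
\bibitem{Zupancic} P. Zupancic \emph{et al.}, Opt. Express \textbf{24}, 13881 (2016).
\bibitem{Chatterjee} S. Chatterjee, Ann. Probab. \textbf{34}, 2061 (2006).
\bibitem{CDBBT} C.-F. Chen, A. M. Dalzell, M. Berta, F. G. S. L. Brand\~ao, and J. A. Tropp, Phys. Rev. X \textbf{14}, 011014 (2024).
\bibitem{Warren} H. E. Warren, Trans. Am. Math. Soc. \textbf{133}, 167 (1968); J. Matou\v{s}ek, \emph{Lectures on Discrete Geometry} (Springer, 2002), Theorem 6.2.1.
\end{thebibliography}
\end{document}
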